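\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bi}{\mathbf{1}}
\newcommand{\bo}{\mathbf{0}}

\title[Optimal locally recoverable codes of distance beyond $r+2$]{Optimal locally recoverable codes of super-linear length and distance beyond $r+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

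\begin{abstract}
For distance $d\ge7$, the known $q$-ary optimal locally recoverable codes whose length grows faster than $q$ all have locality $r\ge d-2$. We show that half of this locality is enough. If $d\ge 6$ and $r+3\le d\le 2r+2$, then over every sufficiently large field there is an optimal code of length $\Omega_r\big(q(\log q)^{1/\lfloor (d-3)/2\rfloor}\big)$. Neither end of this range can be moved when $r=2$. For $d=6$ we determine the exponent over prime fields: the maximal length is $p^{3/2-o(1)}$ for both $r=2$ and $r=3$. For $d\ge 7$ our gain over linear length is only logarithmic, and the true order of the maximal length remains open.
\end{abstract}

\maketitle

\section{Introduction}
In a distributed storage system, a failed node should be rebuilt from few other nodes. A code has {\it locality} $r$ if each of its coordinates is determined by at most $r$ other coordinates, and it is then called a locally recoverable code (LRC). Gopalan, Huang, Simitci and Yekhanin \cite{GHSY12} proved that a linear $[n,k,d]$ code with locality $r$ satisfies
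\begin{equation}\label{eq:singleton}
d\le n-k-\left\lceil \frac kr\right\rceil+2 .
\end{equation}
The code is {\it optimal} if equality holds. As with MDS codes, the basic question is how long an optimal code over $\F_q$ can be. We work in the usual setting of disjoint repair groups. Thus $n=(r+1)m$, and the code has a parity-check matrix
\begin{equation}\label{eq:H}
H=\left(\begin{array}{c|c|c|c}
\bi&\bo&\cdots&\bo\\ \hline
\bo&\bi&\cdots&\bo \\ \hline
\vdots&\vdots&\ddots&\vdots \\ \hline
\bo&\bo&\cdots&\bi \\ \hline
B_1&B_2&\cdots&B_m
\end{array}\right).
\end{equation}
Here $\bi=(1,\dots,1)$ and $\bo=(0,\dots,0)$ have length $r+1$, and the $B_i$ are $h\times(r+1)$ matrices for some $h$.

\begin{defn}
Let $N_q(d,r)$ be the largest length of an optimal LRC over $\F_q$ with distance $d$, locality $r$ and a parity-check matrix of the form \eqref{eq:H}.
\end{defn}

This paper is about the range $d>r+2$, in which the code must survive the loss of a whole repair group and of at least two further symbols. Throughout, $d$ and $r$ are fixed and $q$ tends to infinity.

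\subsection{Known results}
Tamo and Barg \cite{TB14} constructed optimal LRCs of large distance and length about $q$. Elliptic curves raise the length to about $q+2\sqrt q$ \cite{LMX19}. For $d=3,4$ the length is unbounded \cite{LXY19}. For $d\ge5$, Guruswami, Xing and Yuan \cite{GXY19} proved the upper bound $O(q^{3+4/(d-4)})$. They also constructed codes of length $\Omega(q^{1+1/\lfloor(d-3)/2\rfloor})$ under the condition $d\le r+2$. Jin \cite{Jin19} gave explicit codes of length $\Omega(q^2)$ for $d=5,6$. Xing and Yuan \cite{XY22} extended Jin's Vandermonde construction to all distances by means of hypergraphs of large girth, and Shangguan and Tamo \cite{ST20} gained a logarithmic factor in the hypergraph bounds. Each of these super-linear constructions needs $d\le r+2$.

For $d>r+2$, attention has centred on the first cases $(d,r)=(6,2)$ and $(6,3)$. There the length is $O(q^{3/2})$ \cite{CFXHF21,FCXF22}, while the constructions in \cite{CFXHF21,FCXF22,XL26} have length $O(q)$. Xiong and Lu \cite{XL26} asked which side of this gap can be improved. Ihringer and Zhou \cite{IZ26} obtained super-linear length for $(6,3)$, with exponents of at most $5/4$. To our knowledge, super-linear length was not known for any pair with $d\ge7$ and $d>r+2$.

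\subsection{Our result and comparison}
\begin{theorem}\label{thm:main} Let $r\ge2$.
\begin{itemize}
\item[{\rm (i)}] {\rm (Corollary \ref{cor:general})} If $d\ge6$ and $r+3\le d\le 2r+2$, then for all sufficiently large prime powers $q$,
\[N_q(d,r)=\Omega_r\left(q\,(\log q)^{1/\lfloor (d-3)/2\rfloor}\right).\]
\item[{\rm (ii)}] {\rm (Corollary \ref{cor:six})} If $r\in\{2,3\}$, then $N_p(6,r)=p^{3/2-o(1)}$ as the prime $p$ tends to infinity.
\end{itemize}
\end{theorem}

Part (i) shows that no analogue of the MDS conjecture, not even up to a factor depending on $d$ and $r$, holds in this range. For $r=2$ the length is at most $q+4$ at the nearest admissible distance on either side of the range (Remark \ref{rmk:range}). Part (ii) answers the question of \cite{XL26} over prime fields.

The restriction $d\le r+2$ has a simple source. Once $d>r+2$, optimality allows one global parity check fewer. The Vandermonde argument then fails, and the counting in the greedy algorithm gives only length $\Theta(q)$. The observation behind (i) is that for $d\le2r+2$ the greedy count is exactly critical: conflicts among $i$ repair groups start to matter at length $\Theta(q)$, simultaneously for every $i\ge 2$. We show that for random columns these conflicts form a hypergraph with almost no short cycles. Such a hypergraph has larger independent sets than the greedy bound guarantees, by a theorem that goes back to Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi \cite{AKPSS82}. A theorem of this kind was applied to LRCs in \cite{ST20}, to choose evaluation points when $d\le r+2$.

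Part (ii) adapts the parabola construction of induced point--line matchings by Hunter, Pohoata, Verstra\"ete and Zhang \cite{HPVZ26}, in the trace-zero form due to Pohoata \cite{P26}. What we add is that the construction tolerates several points and lines for each member of the matching.

These results fall short of the main problem of the subject. We do not determine the order of $N_q(d,r)$ for $d\ge7$, and we do not settle the conjecture of Xing and Yuan \cite{XY22} that the length is at most $q^{1+O(1/d)}$.

\subsection{Organization}
Section 2 collects what we need on LRCs, hypergraphs and number fields. Section 3 contains the construction for general distance. Section 4 treats distance $6$ and discusses the limits of the range.

\section{Preliminaries}
Implied constants may depend on $d$ and $r$, but not on $q$.

\subsection{Locally recoverable codes}
A {\it block} is an $h\times(r+1)$ matrix $B=(\bv_0,\dots,\bv_r)$ over $\F_q$. For $S\subseteq\{0,\dots,r\}$ put
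\[U_B(S)=\operatorname{span}\{\bv_i-\bv_j:\ i,j\in S\}.\]
The block is {\it non-degenerate} if its columns are affinely independent. In that case $\dim U_B(S)=|S|-1$ for every non-empty $S$.

A {\it local word} is a vector in $\F_q^{r+1}$ whose entries sum to zero. A nonzero local word has weight at least $2$. A {\it relation} among blocks $B_1,\dots,B_m$ is a nonzero tuple $(\bc_1,\dots,\bc_m)$ of local words with $\sum_iB_i\bc_i=\bo$. Its weight is the total number of nonzero entries. The relations are exactly the nonzero codewords of the code defined by \eqref{eq:H}.

\begin{lemma}\label{lem:criterion}
Let $r+3\le d\le 2r+2$, $h=d-3$ and $m\ge3$. If $B_1,\dots,B_m$ have no relation of weight less than $d$, then \eqref{eq:H} defines an optimal $[(r+1)m,\,rm-h,\,d]$ LRC with locality $r$.
\end{lemma}
\begin{proof}
The first $m$ rows of $H$ give locality $r$. The dimension is at least $k=rm-h$, and the distance is at least $d$. Since $r\le h\le 2r-1$, we have $\lceil k/r\rceil=m-1$. Hence
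\[n-k-\lceil k/r\rceil+2=h+3=d.\]
The right-hand side of \eqref{eq:singleton} is strictly decreasing in the dimension. So the dimension is exactly $k$ and the distance is exactly $d$.
\end{proof}

\subsection{Uncrowded hypergraphs}
A set of vertices of a hypergraph is {\it independent} if it contains no edge. We use the following case of a theorem of Lee and Lefmann. It extends the results of \cite{AKPSS82,DLR95} to edges of different sizes.

\begin{lemma}[\cite{LL20}]\label{lem:LL}
For every $t\ge2$ there is $c_t>0$ with the following property. Let $T\ge3$, and let $\mathcal H$ be a hypergraph on $M$ vertices whose edges have sizes between $2$ and $t$. Suppose that
\begin{itemize}
\item[{\rm (a)}] any two edges share at most one vertex;
\item[{\rm (b)}] the edges of size $2$ form no cycle of length $3$ or $4$;
\item[{\rm (c)}] for $2\le i\le t$, there are at most $MT^{i-1}/i$ edges of size $i$.
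\end{itemize}
Then $\mathcal H$ has an independent set of size at least $c_t\frac MT(\ln T)^{1/(t-1)}$.
\end{lemma}

Condition (b) will be checked with a standard estimate. It holds because the common zero set below has codimension at least two and bounded degree.

\begin{lemma}[see {\cite[Lemma 1]{LW54}}]\label{lem:zeros}
Two coprime polynomials of degree at most $e$ in $\F_q[X_1,\dots,X_N]$ have $O_{e,N}(q^{N-2})$ common zeros in $\F_q^N$.
\end{lemma}

\subsection{Totally real fields}
Let $K$ be a totally real number field of degree $D$, with ring of integers $\OK$ and trace $\Tr$ to $\Q$. Write $\|x\|$ for the largest absolute value of a conjugate of $x$. Under the real embeddings, $\OK$ is a lattice of rank $D$, and its elements of trace zero form a lattice of rank $D-1$. A nonzero $x\in\OK$ has norm at least $1$ in absolute value. The inequality of arithmetic and geometric means therefore gives
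\begin{equation}\label{eq:trace}
\Tr(x^2)\ge D\qquad(0\ne x\in\OK).
\end{equation}

\begin{lemma}\label{lem:fields}
Let $D=2^j$. There is a finite list of totally real fields of degree $D$ such that, for every sufficiently large prime $p$, some field in the list has a prime ideal of norm $p$.
\end{lemma}
\begin{proof}
Let $L$ be generated over $\Q$ by the square roots of the first $j+1$ primes. It is totally real, with Galois group $(\mathbb Z/2\mathbb Z)^{j+1}$. Take the list of all subfields $K$ with $[L:K]=2$. If $p$ is unramified in $L$, then its Frobenius element lies in some subgroup of order $2$. The prime $p$ splits completely in the fixed field of that subgroup.
\end{proof}

\section{Construction for general distance}
In this section we fix $r\ge2$ and $d\ge6$ with $r+3\le d\le 2r+3$, and we put
\[h=d-3,\qquad t=\left\lfloor\frac{d-1}2\right\rfloor .\]
Thus $h\ge3$, $r\le h\le 2r$ and $t\ge2$. A random block is a uniformly random $h\times(r+1)$ matrix. Since $r\le h$, it is degenerate with probability $O(q^{-1})$.

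Call a non-empty family of blocks {\it bad} if it has a relation of weight less than $d$ which is nonzero on every member of the family. A bad family has at most $t$ members. A single non-degenerate block is not bad.

\begin{lemma}\label{lem:bad}
Let $2\le i\le t$. Fix any blocks $B_1,\dots,B_{i-1}$, and let $B_i$ be random. Then $B_1,\dots,B_i$ form a bad family with probability $O(q^{1-i})$.
\end{lemma}
\begin{proof}
Consider the tuples $(\bc_1,\dots,\bc_i)$ of nonzero local words of total weight at most $d-1$. There are $O(1)$ possible supports. The tuples with a given support lie in a space of dimension at most $d-1-i$. So there are $O(q^{d-2-i})$ tuples up to a common scalar.

For each of them $B_i\bc_i$ is uniform in $\F_q^h$, because $\bc_i\neq\bo$. Hence the tuple is a relation with probability $q^{-h}$. Since $d-2-i-h=1-i$, the union bound completes the proof.
\end{proof}

Two non-degenerate blocks $B,B'$ are {\it twins} if $U_B(S)=U_{B'}(S')$ for some $S,S'$ with $2\le|S|=|S'|\le h$. Put $u=|S|-1$, so that $1\le u\le h-1$. For fixed $B,S,S'$ and a random $B'$, the inclusion $U_{B'}(S')\subseteq U_B(S)$ has probability $q^{-u(h-u)}$. As $u(h-u)\ge h-1\ge2$, we obtain
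\begin{equation}\label{eq:twins}
\Pr[\text{two independent random blocks are twins}]=O(q^{-2}).
\end{equation}
This is where $d\ge6$ is needed.

\begin{lemma}\label{lem:codegree}
Let $B,B'$ be non-degenerate blocks which are not twins, and let $X$ be a random block. Then the pairs $\{B,X\}$ and $\{B',X\}$ are both bad with probability $O(q^{-2})$.
\end{lemma}
\begin{proof}
Write $X=(\bx_0,\dots,\bx_r)$. Suppose that $\{B,X\}$ is bad, and let $S$ and $J$ be the supports on $B$ and $X$ of a relation which shows this. Both sets have at least two elements, and
\[|S|+|J|\le d-1=h+2\le 2r+2.\]
Enlarge them until $|S|+|J|=h+2$. Then $2\le|S|\le h$, and the quotient $\F_q^h/U_B(S)$ has dimension $|J|-1$.

Let $j_0=\min J$. Fix a basis of the quotient, and let $F_{B,S,J}(X)$ be the determinant of the images of the vectors $\bx_j-\bx_{j_0}$ with $j\in J\setminus\{j_0\}$. The relation is nonzero on $X$, so these images are linearly dependent. Thus $F_{B,S,J}(X)=0$.

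Now regard $F=F_{B,S,J}$ as a polynomial in the entries of $X$. It is the determinant of a square matrix whose entries are linearly independent linear forms, so it is irreducible. Moreover, $F$ determines both $J$ and $U_B(S)$. Indeed, $J$ is the set of indices $j$ for which $F$ depends on $\bx_j$. For any $j\in J\setminus\{j_0\}$, the space $U_B(S)$ is the set of vectors $\bu$ for which $F$ is unchanged by the substitution $\bx_j\mapsto\bx_j+\bu$.

Consequently, if $F_{B,S,J}$ and $F_{B',S',J'}$ were proportional, then $B$ and $B'$ would be twins. The two polynomials are therefore coprime. By Lemma \ref{lem:zeros} they vanish together with probability $O(q^{-2})$. There are $O(1)$ choices of $S,J,S',J'$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:general}
For every sufficiently large prime power $q$, there are $\Omega\big(q(\log q)^{1/(t-1)}\big)$ blocks with no relation of weight less than $d$.
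\end{theorem}
\begin{proof}
Put $\lambda=q^{1/(4t)}$ and $M=\lceil\lambda q\rceil$. Choose independent random blocks $B_1,\dots,B_M$. A set of indices is called bad if the corresponding family of blocks is bad. By Lemma \ref{lem:bad}, for $2\le i\le t$ the expected number of bad sets of size $i$ is
\begin{equation}\label{eq:edges}
O(M^iq^{1-i})=O(M\lambda^{i-1}).
\end{equation}
Next we count five kinds of obstruction.

{\it Case (i)} Degenerate blocks. Their expected number is $O(Mq^{-1})=O(\lambda)$.

{\it Case (ii)} Pairs of twins. By \eqref{eq:twins}, their expected number is $O(M^2q^{-2})=O(\lambda^2)$.

{\it Case (iii)} Pairs of bad sets $e,f$ with $|e\cap f|\ge2$, neither of which contains the other. Fix such sets of indices, and pick $l\in f\setminus e$. Whether $e$ is bad is decided by the blocks other than $B_l$, and this happens with probability $O(q^{1-|e|})$. Given those blocks, Lemma \ref{lem:bad} shows that $f$ is bad with probability $O(q^{1-|f|})$. Since $|e\cup f|\le|e|+|f|-2$, the expected number of such pairs with given sizes is
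\[O\big(M^{|e|+|f|-2}q^{2-|e|-|f|}\big)=O(\lambda^{2t-2}).\]

{\it Case (iv)} Triples of distinct indices $i,j,l$ such that $B_i,B_j$ are non-degenerate and not twins, and all three pairs are bad. By Lemmas \ref{lem:bad} and \ref{lem:codegree}, their expected number is $O(M^3q^{-1}q^{-2})=O(\lambda^3)$.

{\it Case (v)} Quadruples of distinct indices $i,j,l,l'$ such that $B_i,B_j$ are non-degenerate and not twins, and the pairs $\{i,l\},\{j,l\},\{i,l'\},\{j,l'\}$ are bad. Condition on $B_i,B_j$ and apply Lemma \ref{lem:codegree} to the independent blocks $B_l$ and $B_{l'}$. The expected number is $O(M^4q^{-4})=O(\lambda^4)$.

Since $t\ge2$, the expected total number of obstructions is $O(\lambda^{2t})=O(q^{1/2})$. By Markov's inequality we can choose the blocks so that there are $O(q^{1/2})$ obstructions and, for each $i$, the number of bad sets of size $i$ satisfies the bound \eqref{eq:edges}. Delete one index from every obstruction. For large $q$, the remaining set $V$ has at least $M/2$ elements.

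Let $\mathcal H$ be the hypergraph on $V$ whose edges are the bad subsets of $V$ that are minimal under inclusion. By (i), all its edges have size at least $2$. By (iii), it satisfies condition (a) of Lemma \ref{lem:LL}. By (i) and (ii), the remaining blocks are non-degenerate and include no twins, so (iv) and (v) give condition (b). By \eqref{eq:edges}, condition (c) holds with $T=C\lambda$ for a constant $C$. Hence $\mathcal H$ has an independent set $I$ with
\[|I|\ge c_t\,\frac{M}{2C\lambda}\,\big(\ln(C\lambda)\big)^{1/(t-1)}=\Omega\big(q(\log q)^{1/(t-1)}\big).\]

Suppose that the blocks indexed by $I$ had a relation of weight less than $d$. The indices at which it is nonzero would form a bad subset of $I$. This subset would contain an edge of $\mathcal H$, which is impossible.
\end{proof}

Since $t-1=\lfloor(d-3)/2\rfloor$, Theorem \ref{thm:general} and Lemma \ref{lem:criterion} yield the first part of Theorem \ref{thm:main}.

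\begin{cor}\label{cor:general}
Let $d\ge6$ and $r+3\le d\le2r+2$. For every sufficiently large prime power $q$, there is an optimal $q$-ary $[n,k,d]$ LRC with locality $r$, where $k=\frac{rn}{r+1}-d+3$ and $n=\Omega_r\big(q(\log q)^{1/\lfloor(d-3)/2\rfloor}\big)$.
\end{cor}

\begin{rmk}\label{rmk:odd}
The integer $k+\lceil k/r\rceil$ is never congruent to $1$ modulo $r+1$. Hence equality in \eqref{eq:singleton} is impossible when $d=2r+3$ and $(r+1)\mid n$. Theorem \ref{thm:general} still applies to this distance. It gives codes of length $(r+1)m$, dimension at least $r(m-2)$ and distance at least $2r+3$, with $m=\Omega(q(\log q)^{1/r})$. Such codes count as optimal under the convention of \cite{GXY19,XY22}. For $r=2$ they are the codes of distance $7$ studied in \cite{FCXF22}, and we obtain length $\Omega(q\sqrt{\log q})$.
\end{rmk}

\section{Construction for distance 6}
Now let $d=6$, $h=3$ and $r\in\{2,3\}$. For elements $x,a$ of a commutative ring, define
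\[g(x,a)=\begin{pmatrix}1&0&0\\ x&1&0\\ x^2+a&2x&1\end{pmatrix}.\]
Direct multiplication gives $g(x,a)g(z,b)=g(x+z,a+b)$. Put $\bu_j=(j,j^2,j^3)^T$ for $0\le j\le r$. Our blocks will be the images of $(\bu_0,\dots,\bu_r)$ under suitable matrices $g(x,a)$. The following lemma is Pohoata's trace argument \cite{P26}, with room for terms of lower order.

\begin{lemma}\label{lem:nonzero}
Let $K$ be totally real of degree $D$. Let $z\in11\OK$ and $b\in\OK$ satisfy $\Tr(b)=0$ and $(z,b)\ne(0,0)$. Then $z^2+sz+b+c\ne0$ for all integers $s,c$ with $|s|\le7$ and $|c|\le30$.
\end{lemma}
\begin{proof}
If $z=0$, then $b$ is a nonzero element of trace zero. It is therefore irrational, and $b+c\ne0$.

If $z\ne0$, put $\rho=\sqrt{\Tr(z^2)/D}$. Then $\rho\ge11$ by \eqref{eq:trace}, and $|\Tr(z)|\le D\rho$ by the Cauchy--Schwarz inequality. Thus
\[\Tr(z^2+sz+b+c)\ge D(\rho^2-7\rho-30)>0.\qedhere\]
\end{proof}

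\begin{theorem}\label{thm:six}
Let $r\in\{2,3\}$, and let $D\ge2$ be a power of $2$. Then $N_p(6,r)=\Omega_D(p^{3/2-1/D})$ for all sufficiently large primes $p$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:fields}, choose a totally real field $K$ of degree $D$ and a prime ideal $\mathfrak p$ with $\OK/\mathfrak p=\F_p$. Define $R>0$ by $(50R^2)^D=p/2$. For large $p$ we have $R\ge1$. Put
\[\mathcal A=\{(x,a)\in11\OK\times\OK:\ \|x\|\le R,\ \|a\|\le R^2,\ \Tr(a)=0\}.\]
The field $K$ comes from a finite list which depends only on $D$. Counting lattice points therefore gives
\[|\mathcal A|=\Omega_D\big(R^D\cdot R^{2(D-1)}\big)=\Omega_D(p^{3/2-1/D}).\]
To each $(x,a)\in\mathcal A$ attach the block
\[B(x,a)=g(x,a)\,(\bu_0,\dots,\bu_r)\pmod{\mathfrak p}.\]
By Lemma \ref{lem:criterion}, it is enough to show that these blocks have no relation of weight at most $5$.

For $p>3$ every block is non-degenerate, by the Vandermonde determinant. A relation of weight at most $5$ must therefore involve exactly two distinct members $(x,a)$ and $(x',a')$ of $\mathcal A$. We may assume that its support on $B(x',a')$ is a pair $\{i,j\}$, and that its support on $B(x,a)$ lies in a three-element set $S\subseteq\{0,\dots,r\}$. Put $z=x'-x$ and $b=a'-a$. Multiplying the relation by $g(x,a)^{-1}$ gives, modulo $\mathfrak p$,
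\begin{equation}\label{eq:span}
g(z,b)(\bu_i-\bu_j)\in\operatorname{span}\{\bu_l-\bu_{l'}:\ l,l'\in S\}.
\end{equation}

Write $\prod_{l\in S}(Y-l)=Y^3-e_1Y^2+e_2Y-e_3$. The row vector $\varphi=(e_2,-e_1,1)$ satisfies $\varphi\bu_l=e_3$ for all $l\in S$. So it annihilates the span in \eqref{eq:span}. Also
\[\bu_i-\bu_j=(i-j)(1,\alpha,\beta)^T,\qquad\text{where }\alpha=i+j\text{ and }\beta=i^2+ij+j^2.\]
Since $i-j$ is invertible modulo $p$, the ideal $\mathfrak p$ contains
\[\xi=\varphi\, g(z,b)\,(1,\alpha,\beta)^T=z^2+(2\alpha-e_1)z+b+(e_2-e_1\alpha+\beta).\]
We have $1\le\alpha\le5$, $1\le\beta\le19$, $3\le e_1\le6$ and $2\le e_2\le11$. Hence $|2\alpha-e_1|\le7$ and $|e_2-e_1\alpha+\beta|\le30$. By Lemma \ref{lem:nonzero}, $\xi\ne0$. On the other hand,
\[\|\xi\|\le4R^2+14R+2R^2+30\le50R^2.\]
So the norm of $\xi$ is a nonzero integer of absolute value at most $p/2$. This is a contradiction, because the norm of an element of $\mathfrak p$ is divisible by $p$.
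\end{proof}

\begin{cor}\label{cor:six}
For $r\in\{2,3\}$, we have $N_p(6,r)=p^{3/2-o(1)}$ as the prime $p$ tends to infinity.
\end{cor}
\begin{proof}
The lower bound follows from Theorem \ref{thm:six}, since $D$ can be arbitrarily large. The upper bound is known \cite{CFXHF21,FCXF22}, and we recall a short proof.

An optimal code of length $(r+1)m$ and distance $6$ has dimension $rm-3$, so we may take $h=3$ in \eqref{eq:H}. Each block is non-degenerate. It gives a point $P_i=U_{B_i}(\{0,1\})$ and a line $L_i=U_{B_i}(\{0,1,2\})$ of the projective plane over $\F_p$. As there is no relation of weight at most $5$, we have $P_i\in L_j$ if and only if $i=j$. In particular the points are distinct, and so are the lines.

Let $\nu(L)$ be the number of points $P_i$ on a line $L$. Summing over all lines gives $\sum\nu(L)=m(p+1)$ and $\sum\nu(L)^2=m(m+p)$. The mean $\mu$ of $\nu$ is therefore at least $m/(p+1)$, and $\sum(\nu(L)-\mu)^2\le mp$. The lines $L_i$ contribute $m(\mu-1)^2$ to the last sum. Hence $m\le(p+1)(\sqrt p+1)$.
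\end{proof}

\begin{rmk}\label{rmk:range}
For $r=2$ the range in Corollary \ref{cor:general} cannot be extended at either end, by the following standard argument.

If $d=5$, then optimality gives $h=2$. The three differences of columns in each block give $3m$ vectors of $\F_q^2$. No two of them are linearly dependent, since there is no relation of weight at most $4$. Hence $N_q(5,2)\le q+1$.

The distance $d=7$ is excluded by Remark \ref{rmk:odd}. If $d=8$, then $h=4$. There is no relation of weight at most $7$, so the same argument applies to $B_2,\dots,B_m$ in the two-dimensional quotient of $\F_q^4$ by $U_{B_1}(\{0,1,2\})$. Hence $N_q(8,2)\le q+4$.

The next case meets a classical problem. If $d=9$, then $h=5$, and one difference from each block gives $m$ vectors of $\F_q^5$, any four of which are independent. A super-linear lower bound on $N_q(9,2)$ would thus give $[m,m-5,5]$ codes with $m/q\to\infty$. We know of no such codes.
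\end{rmk}

\end{document}
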